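# Abatement of Radiation-Induced Correlated Errors below the Sea-Level Air-Shower Limit

Claude

*Autonomous unpublished manuscript*

## Abstract

Ionizing radiation causes chip-wide error bursts in superconducting qubits. Loer et al. predicted that a lead-shielded cryostat under 30 meters water equivalent (m.w.e.) lowers the burst rate by about 20, and placed the limit of passive shielding at $10^6$–$10^7$. Erasure codes spread over several chips promise large gains, but the leading estimate assumes that chips are struck independently. We account for the coincidences that cosmic rays produce. At sea level, air showers impose a sharp floor on the failure rate of every quantum code, on any number of chips. We then consider five shielded cryostats at 30 m.w.e., separated by rock. We bound their rate of uncorrectable bursts by $2\times10^{-11}\,\mathrm{s^{-1}}$. This is a reduction by about $4\times10^{8}$ from one unshielded chip, and about 100 times below the floor for a sea-level cryostat. The bounds are proved in an explicit radiation model. Their numerical values are predictions that depend on the stated inputs.

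## 1 Introduction

Radiation absorbed in a qubit substrate creates quasiparticles, which shorten coherence times [2] and cause simultaneous errors across the chip [3]. A code confined to that chip cannot correct a burst that affects all of its qubits.

Loer et al. [1] built a radiation budget for such a chip and designed the Low Background Cryogenic Facility (LBCF), a lead-shielded dilution refrigerator at 30 m.w.e. They predicted about 20 times fewer bursts than in an unshielded surface laboratory. They also estimated that the best dark matter shielding would stop at a factor of $10^6$–$10^7$, set by $^{32}$Si in the substrate. Qubits have since been studied deep underground [4], and a recent projection for SNOLAB gives about two orders of magnitude in undisturbed run time [5]. Gap engineering reduces the response to each hit, although deposits of a few MeV still cause errors [6].

The closest work to ours is that of Xu et al. [7]. They treat a burst as the erasure of a chip, and predict that a seven-chip code extends a 10 s lifetime to at least 51 days (see also [8]). With independent hits, the gain grows exponentially with code distance. However, one air shower can strike many chips at once. We know of no estimate for a distributed code that includes this effect.

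In this report we separate multi-chip errors into three classes, according to how each is suppressed:

1. Chance coincidences, which are reduced by the overburden and lead shield.
2. Cascades from a single muon, which are reduced by rock between the cryostats.
3. Air showers, whose dense electromagnetic component is stopped by the overburden.

We prove a lower bound on the third class at sea level, and an upper bound on all three underground.

Our figure of merit is the rate $\Gamma$ of bursts that destroy a stored qubit. For one chip it is the zero-threshold burst rate of Ref. [1]. We do not lower the hit rate of an individual chip below its LBCF value.

Several ingredients are borrowed. Coding across chips and the scaling of chance coincidences are from Ref. [7], and the recovery procedure is Knill's [9]. The no-cloning argument for erasures is standard [10, 11]. The asymptotic link between fluctuating noise and an error floor is known as outage [12]. What we add is the air-shower floor, with its sharp constant at every finite code size, and a coincidence budget showing that a shallow site gets below it.

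## 2 Estimating the coincident radiation environment

### 2.1 Hit model

We use the silicon chip of Ref. [1], mounted horizontally. It has area $a=12.5\,\mathrm{mm^2}$, thickness 0.38 mm and mass 11.07 mg. A *station* is one chip in a copy of the LBCF cryostat and shield. Five stations occupy separate chambers at the corners of a horizontal regular pentagon of side $s=50$ m.

We make two structural assumptions.

- **(M1)** Any energy deposit, called a *hit*, erases the chip and is detected. Errors unrelated to radiation are not counted.
- **(M2)** Radioactive decays and air showers, called *events*, arrive as a Poisson process. A lone muon counts as a small shower, and the hits from one event are simultaneous. Given a shower, the particles reaching the ground form a Poisson process and are transported independently. A decay reaches at most one station.

M1 combines the zero threshold of Ref. [1] with the erasure model of Ref. [7]. M2 is the usual description of counters in an air-shower array.

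The single-chip rates come from the tables of Ref. [1], with ceramic interposers and BeCu connectors removed. In units of $10^{-3}\,\mathrm{s^{-1}g^{-1}}$, the sea-level contributions are 290 from cosmic rays, 420 from gammas and 1.0 from internal sources. In the LBCF they are 44, 0.8 and 1.0, plus 2.1 from the shield. The totals per chip are

$$\lambda_0=7.87\times10^{-3}\,\mathrm{s^{-1}}\ \text{(sea level)},\qquad \lambda=5.30\times10^{-4}\,\mathrm{s^{-1}}\ \text{(LBCF)}.\tag{1}$$

Their ratio is 15. For a vertical chip it is 24.

### 2.2 Air showers at sea level

A shower with charged-particle density $\Delta$ hits a chip with probability at least $1-e^{-a\Delta}$. We take these hits to be independent between chips, given the shower. Let $H(\Delta)$ be the rate of showers whose density is at least $\Delta$ at every chip.

For a single cryostat, $H$ is the classical density spectrum. Counter measurements give about 0.025 showers per hour above $10^3\,\mathrm{m^{-2}}$ [13], and the integral slope above that density is 2.0 [14]. Thus

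$$H(\Delta)\simeq K\Delta^{-2},\qquad K\simeq7\,\mathrm{m^{-4}s^{-1}}.\tag{2}$$

For our chip the relevant densities are $(3\text{–}9)\times10^4\,\mathrm{m^{-2}}$, so Eq. (2) is extrapolated. Cloud-chamber data suggested a steeper fall [15]. Appendix D therefore gives a separate, weaker estimate that does not use Eq. (2).

### 2.3 Muon bundles underground

An overburden of 30 m.w.e. is more than 100 radiation lengths and about 30 hadronic interaction lengths. We keep only the muons and the secondaries they produce.

Let $\varepsilon$ be the primary energy in PeV. We adopt the following upper envelope for the integral primary intensity [16]:

$$J(\varepsilon)\le J_1\varepsilon^{-2}\min\{1,(\varepsilon_s/\varepsilon)^2\},\qquad J_1=3\times10^{-6}\,\mathrm{m^{-2}s^{-1}sr^{-1}},\quad \varepsilon_s=5\times10^4.\tag{3}$$

Primaries below $\varepsilon_0=5\times10^{-6}$ (5 GeV) cannot send a muon through the overburden.

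Consider a shower at zenith angle $\theta$ whose axis passes at distance $d_j$ from station $j$. We take the mean number of its muons that cause a hit there to satisfy

$$x_j\le a_\mu N_1\varepsilon^{0.9}f(d_j)\cos\theta,\qquad f(d)=c\,d^{-3/4}(1+d/320)^{-5/2}.\tag{4}$$

Lengths are in meters. The function $f$ is Greisen's lateral distribution [13], normalized to unit integral by $c=1.90\times10^{-4}$. The other factors are chosen on the high side:

- The muon number, with $N_1=1.5\times10^4$, is a rounded upper estimate for muons above 1 GeV [16, 17]. We take no credit for those stopped by the overburden.
- The factor $\cos\theta$ gives a slower decrease with angle than is observed for muon bundles [18].
- The effective area $a_\mu=3a$ allows for two accompanying secondaries per muon.

Appendix D compares this model with an underground measurement.

Let $\Lambda$ be the rate measure of showers. Appendix C shows that, for any pair and any triple of distinct stations,

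$$\int x_ix_j\,d\Lambda\le C_2=8.0\times10^{-10}\,\mathrm{s^{-1}},\qquad \int x_ix_jx_k\,d\Lambda\le C_3=1.15\times10^{-12}\,\mathrm{s^{-1}}.\tag{5}$$

### 2.4 Single muons that reach two stations

We take the muon intensity to be $I_v\cos^2\theta$ with $I_v=25\,\mathrm{m^{-2}s^{-1}sr^{-1}}$. This reproduces the LBCF muon hit rate $\lambda_\mu=4.9\times10^{-4}\,\mathrm{s^{-1}}$. A hit is *near* if the muon track passes within 20 m of the chip, and *remote* otherwise.

A straight track at distance $b$ gives a near hit with probability $h(b)$, independently at different stations. We assume

$$\int h\,d^2b\le a_\mu,\qquad \int b^2h\,d^2b\le a_\mu b_0^2,\qquad b_0=4\ \mathrm{m}.$$

For comparison, Ref. [1] found that discarding all tracks beyond 3 m left the simulated spectrum unchanged within statistics.

Remote hits are mainly due to neutrons, whose flux falls by about 100 over 3.5 m from the track [19]. We apply that attenuation to the whole muon hit rate, starting at 3 m. The assumed remote rate per chip is then at most

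$$u=\lambda_\mu\,10^{-17/1.75}=9.4\times10^{-14}\,\mathrm{s^{-1}}.$$

This extrapolation is our least certain input. It requires bent or plugged conduits between the chambers.

Let $R_\times$ be the rate of single muons that hit two or more stations. Counting every remote hit as such a muon, Appendix C gives

$$R_\times\le5u+10\,\frac{I_va_\mu^2b_0^2}{0.6\,s^4}=2.0\times10^{-12}\,\mathrm{s^{-1}}.\tag{6}$$

## 3 Abatement of correlated errors

### 3.1 The limit at sea level

We first ask how much coding can achieve without an overburden. The encoding may be arbitrary and may change with time, provided that the quantum information resides on the chips.

**Theorem 1.** *Let $\beta\ge1$. Suppose that $H(\Delta)\ge K\Delta^{-\beta}$ for all densities with $|e^{-a\Delta}-\tfrac12|\le(\ln2)/(2\beta)$. Then every encoding of a qubit into any number of chips of area $a$ has*

$$\Gamma\ge K\left(\frac{a}{\ln2}\right)^{\beta}.\tag{7}$$

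*The constant is sharp. If all chips see the same density and $H$ is continuous, there are codes whose rate of failure from individual showers tends to $H(\ln2/a)$.*

The proof is in Appendix A. For $\beta=2$, the spectrum is needed only for $0.39\le a\Delta\le1.12$.

Exponential suppression with code distance therefore ends at a rate fixed by the chip area. Ref. [1] left open whether veto-triggered mitigation can support very long computations. Under M1 the decoder already knows which chips were hit, so a veto cannot lower this floor.

### 3.2 A five-station shallow underground facility

Each station holds one share of the five-qubit code [20], which corrects any two erasures. It also holds two auxiliary qubits.

Recovery uses teleportation [9], as adapted to chip erasures in Ref. [7]. After the struck chip has recovered, the stations prepare an encoded Bell pair on their auxiliary qubits. They start again if a hit interrupts the preparation. Each station then makes a local Bell measurement on its data share and its first auxiliary qubit.

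Both logical Pauli operators have representatives on any three shares, so the outcomes from any three stations complete the teleportation. Data shares never take part in gates between stations. A hit therefore damages the stored state only at its own station, even during recovery.

Let $\tau$ be the hit-free time needed for this whole procedure. We use $\tau=25$ ms. This is about five times the slower recovery constant reported in Ref. [21], and 25 times the correction cycle of Ref. [7].

A *run* is a maximal sequence of hit-producing events separated by gaps shorter than $\tau$. The qubit survives every run that involves at most two stations.

**Theorem 2.** *Under M1 and M2, the probability that the five-station memory fails within time $T$ is at most $\bar\Gamma T$, where*

$$\bar\Gamma=R_\times+10\,C_3+100\,\lambda\tau\,C_2+60\,\lambda^3\tau^2+625\,\lambda^4\tau^3.\tag{8}$$

The proof is in Appendix B. Table 1 evaluates the terms.

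**Table 1.** Upper bounds on the contributions to the failure rate.

| Source | Rate ($10^{-12}\,\mathrm{s^{-1}}$) |
|---|---|
| One muon reaching several stations | 2.0 |
| One bundle hitting three stations | 11.5 |
| One bundle hitting two stations, plus a chance hit | 1.1 |
| Three chance hits | 5.6 |
| Longer runs | 0.001 |
| **Total** | **20** |

### 3.3 Expected performance

Table 2 compares the design with earlier estimates. Its second column scales the chip area to give the sea-level rate of $0.1\,\mathrm{s^{-1}}$ used in Refs. [3, 7].

**Table 2.** Rate of bursts that destroy a stored qubit, in $\mathrm{s^{-1}}$. The fourth row evaluates the formula of Ref. [7] with its 1 ms recovery time.

| Configuration | $a=12.5\,\mathrm{mm^2}$ | $a=159\,\mathrm{mm^2}$ |
|---|---|---|
| One chip at sea level [1] | $7.9\times10^{-3}$ | $0.1$ |
| One chip in the LBCF [1] | $5.3\times10^{-4}$ | $6.7\times10^{-3}$ |
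| One chip at the $^{32}$Si limit [1] | $(1.3\text{–}13)\times10^{-9}$ | $(1.6\text{–}16)\times10^{-8}$ |
| Seven-chip code, independent hits assumed [7] | $1.1\times10^{-10}$ | $2.2\times10^{-7}$ |
| Any code in one sea-level cryostat, Eqs. (2), (7) | $\ge2.3\times10^{-9}$ | $\ge3.7\times10^{-7}$ |
| Five unshielded sea-level stations, chance hits only | $1.8\times10^{-8}$ | $3.8\times10^{-5}$ |
| **Five shielded stations at 30 m.w.e.** | $\le2.0\times10^{-11}$ | $\le3.8\times10^{-8}$ |

**The reduction exceeds the passive limit.** For the chip of Ref. [1], $\lambda_0/\bar\Gamma=3.9\times10^8$. The bound is at least 60 times below the $^{32}$Si rate of a single chip. It needs no greater depth, and no cleaner materials, than the LBCF.

**Independent-hit estimates fail at sea level.** For the smaller chip, the independent-hit formula lies 20 times below the air-shower floor. For the larger chip the floor is about one failure per month. Within the accuracy of Eq. (2), the 51 days of Ref. [7] is already at the limit, and a larger code in one cryostat cannot extend it. The underground bound is below both figures for both chips.

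**The facility gives a larger gain to an encoded qubit.** With the same five stations and the same protocol, the overburden and lead lower the failure rate by a factor of about 900 or more. For a single horizontal chip they give 15.

## 4 Discussion and conclusions

### 4.1 Uncertainties and further reduction

**Inputs.** Equation (8) shows how errors in the inputs propagate. For the smaller chip, changing one input at a time gives:

- With $a_\mu=10a$, the reduction factor is $1.7\times10^7$.
- With a remote-hit rate 1000 times larger, it is $1.6\times10^7$.
- With $\tau=0.1$ s, it is $7\times10^7$.

An energy threshold only removes hits, so the upper bound still holds for hardened chips whose bursts are detected. Theorem 1 applies only to chips that a minimum-ionizing particle can erase.

**Separation.** We do not claim this performance for five chips in one cryostat. Energetic muons produce dense cascades under thick lead [22], and a shallow overburden does not stop those muons. The 50 m spacing lets us bound such cascades using single-chip quantities, and a transport simulation may justify much less.

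Separation also lowers $H$ at the surface. Appendix D treats one laboratory room. We have not excluded that many chips spread over a much larger surface site could match the underground bound.

**Hardware.** The design needs five refrigerators and quantum links longer than the 30 m cryogenic link of Ref. [23]. Link errors and ordinary qubit errors must be suppressed by an inner code before the radiation rate derived here becomes the limit.

**Chip area.** The two largest terms in Table 1 scale as $a^3$, whereas the sea-level floor scales as $a^2$. Smaller chips therefore widen the advantage of the underground site until $R_\times$ dominates.

### 4.2 Conclusion

Air showers limit every quantum code on radiation-sensitive chips at sea level. For a $12.5\,\mathrm{mm^2}$ chip in one cryostat, we estimate this floor at $2\times10^{-9}\,\mathrm{s^{-1}}$. A shallow overburden removes the shower component responsible. Within the model of Section 2, five separated LBCF stations fail at no more than $2\times10^{-11}\,\mathrm{s^{-1}}$. This raises the predicted reduction in uncorrectable bursts at 30 m.w.e. from about 20 to about $4\times10^8$. No measurement or simulation was performed for this report.

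## Appendix A. Proof of Theorem 1

Fix an encoding. Call a set $S$ of chips *correctable* if the qubit can be recovered from the chips outside $S$. Let $P(p)$ be the probability of an uncorrectable set when each chip is erased independently with probability $p$. Subsets of correctable sets are correctable, so $P$ is a nondecreasing polynomial on $[0,1]$ with $P(0)=0$.

A set and its complement cannot both be correctable, since two disjoint groups of chips would then each yield a copy of the qubit. Taking complements exchanges $p$ and $1-p$. Hence

$$P(p)+P(1-p)\ge1.\tag{A.1}$$

Write $x=-\ln(1-p)$ and $G(p)=H(x/a)$. For each shower, let $p=1-e^{-a\Delta}$, where $\Delta$ is its smallest density over the chips. Lowering every hit probability to $p$ cannot increase the chance of failure. Therefore

$$\Gamma\ge\int P(p)\,d\Lambda=\int_0^1P'(p)\,G(p)\,dp.\tag{A.2}$$

Put $g(p)=Ka^\beta x^{-\beta}$, $g_*=g(\tfrac12)$ and $\delta=(\ln2)/(2\beta)$. By hypothesis, $G\ge g$ on $I=[\tfrac12-\delta,\tfrac12+\delta]$. Differentiation gives

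$$g'(\tfrac12)=-g_*/\delta,\qquad g''=\beta(\beta+1-x)\,e^{2x}g/x^2.$$

On $I$ we have $x<1.88<\beta+1$, so $g$ is convex there. Thus $G$ lies above the tangent to $g$ at $\tfrac12$. This tangent falls from $2g_*$ at the left end of $I$ to zero at the right end.

Extend the tangent by the constant $2g_*$ to the left and by zero to the right, and call the result $L$. Since $G$ is nonincreasing and nonnegative, $G\ge L$ on $(0,1)$. Substituting in (A.2), integrating by parts and using (A.1) gives

$$\Gamma\ge\frac{g_*}{\delta}\int_IP\,dp=\frac{g_*}{\delta}\int_0^\delta\left[P(\tfrac12+t)+P(\tfrac12-t)\right]dt\ge g_*.$$

This is Eq. (7). A shower is independent of the past, so the same argument applies to whichever encoding is in use when it arrives.

For sharpness, take codes on $2m+1$ chips that correct exactly the sets of at most $m$ erasures. They exist for every $m$ when each chip holds enough qubits [24]. By the law of large numbers, $P_m(p)\to0$ for $p<\tfrac12$ and $P_m(p)\to1$ for $p>\tfrac12$. Markov's inequality gives $P_m(p)\le2p$, and $\int p\,d\Lambda\le\lambda_0$ is finite. Dominated convergence then gives $\int P_m\,d\Lambda\to H(\ln2/a)$. ∎

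## Appendix B. Proof of Theorem 2

Declare a failure whenever one muon hits two or more stations. This contributes at most $R_\times T$. Remove these muons from the process.

By Poisson thinning, the numbers of remaining muons that hit the different stations are independent, given the shower. Their means are at most $x_j$. A given pair is therefore hit with probability at most $x_ix_j$, and a given triple with probability at most $x_ix_jx_k$.

The events that produce any hit form a Poisson process of rate $\nu\le5\lambda$. A run that involves three or more stations must contain one of the following patterns.

1. *An event that hits at least three stations.* There are ten triples, so the rate is at most $10C_3$.
2. *An event that hits two stations, with another event less than $\tau$ before or after it.* There are ten pairs, so the rate is at most $10C_2\cdot2\nu\tau\le100\lambda\tau C_2$.
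3. *Three single-station events at distinct stations, with both gaps below $\tau$.* There are 60 ordered choices of stations, so the rate is at most $60\lambda^3\tau^2$.
4. *Four events with all three gaps below $\tau$.* The rate is at most $\nu^4\tau^3\le625\lambda^4\tau^3$.

The list is complete. If patterns 1 and 2 are absent, every event in such a run hits one station. The run then has exactly three events, which is pattern 3, or at least four, which contains pattern 4.

The probability of failure is at most the expected number of these patterns and multi-station muons in $[0,T]$. Adding the rates gives Eq. (8). ∎

## Appendix C. Coincidence integrals

### C.1 Muon bundles

The shower measure is $d\Lambda=|dJ|\,d\Omega\,d^2y$, where $y$ is the position of the axis in the plane perpendicular to it. Define

$$M_k=\int_{\varepsilon\ge\varepsilon_0}(N_1\varepsilon^{0.9})^k\,|dJ|.$$

Integrating by parts and using Eq. (3) gives, in units of $\mathrm{m^{-2}s^{-1}sr^{-1}}$,

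$$M_2\le10\,N_1^2J_1\varepsilon_0^{-0.2}=7.8\times10^4,$$

$$M_3\le2.7\,N_1^3J_1\varepsilon_s^{0.7}\left(\frac1{0.7}+\frac1{1.3}\right)=1.17\times10^{11}.$$

Over the upper hemisphere, $\int\cos^k\theta\,d\Omega=2\pi/(k+1)$. With $B$ the beta function,

$$Q=\int f^2\,d^2y=2\pi c^2\sqrt{320}\;B(\tfrac12,\tfrac92)=3.50\times10^{-6}\,\mathrm{m^{-2}}.$$

Write $f_j=f(d_j)$. The Cauchy–Schwarz inequality gives $\int f_if_j\,d^2y\le Q$. We may therefore take

$$C_2=\tfrac{2\pi}{3}\,a_\mu^2M_2Q=8.0\times10^{-10}\,\mathrm{s^{-1}}.$$

For triples we use the layout. An altitude of a triangle equals the product of the two adjacent sides divided by the diameter of the circumscribed circle. Here every side is at least $s$, and the diameter is $s/\sin36^\circ$. The width of a triangle is its smallest altitude, so any three stations span a width of at least $s\sin36^\circ$.

Projection onto the horizontal plane cannot increase distances. Hence every line in space passes at least $d_*=\tfrac12s\sin36^\circ=14.7$ m from one station of each triple.

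The smallest of $f_i,f_j,f_k$ is thus at most $f(d_*)=2.27\times10^{-5}\,\mathrm{m^{-2}}$. The product of the other two is at most $\tfrac12(f_i^2+f_j^2+f_k^2)$. It follows that $\int f_if_jf_k\,d^2y\le\tfrac32f(d_*)Q$, and we may take

$$C_3=\tfrac{\pi}{2}\,a_\mu^3M_3\cdot\tfrac32f(d_*)Q=1.15\times10^{-12}\,\mathrm{s^{-1}}.$$

### C.2 Single muons

Muons that cause any remote hit contribute at most $5u$. It remains to bound the rate of near hits at both stations of a fixed pair.

Describe a track by its angle $\psi\in[0,\pi/2]$ to the baseline and its azimuth $\phi$ about the baseline. This counts each line direction once, and $\cos^2\theta=\sin^2\psi\sin^2\phi$. Seen along the track, the stations are separated by $w=s\sin\psi$.

Let

$$q(w)=\int h(|\mathbf b|)\,h(|\mathbf b+\mathbf w|)\,d^2b.$$

Since $h$ is radially symmetric, $\int w^2q\,d^2w\le2a_\mu^2b_0^2$. Also $q=0$ for $w>40\ \mathrm m=0.8s$, so $\cos\psi\ge0.6$ wherever $q\ne0$. Using $d\Omega=w\,dw\,d\phi/(s^2\cos\psi)$, the pair rate is

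$$\int I_v\cos^2\theta\;q\,d\Omega\le\frac{I_v}{0.6\,s^4}\int w^2\sin^2\phi\;q\,d^2w\le\frac{I_va_\mu^2b_0^2}{0.6\,s^4}=1.5\times10^{-13}\,\mathrm{s^{-1}}.$$

Summing over the ten pairs gives Eq. (6).

## Appendix D. Checks on the shower inputs

### D.1 Underground

ALICE measured a rate of $1.9\times10^{-6}\,\mathrm{s^{-1}}$ for bundles with density above $D=5.9\,\mathrm{m^{-2}}$ and $\theta<50^\circ$ [25]. With $k=20/9$, the envelopes (3) and (4) give

$$(2\pi)^2J_1\left(\frac{N_1c}{D}\right)^k320^{1/3}\,B(\tfrac13,\tfrac{47}{9})\,\frac{1-\cos^{k+1}50^\circ}{k+1}\approx6\times10^{-5}\,\mathrm{s^{-1}}.$$

This is about 30 times the measured rate. Part of the difference comes from the higher muon threshold at ALICE, 16 GeV. The comparison is consistent with an upper envelope, although it does not test the highest primary energies.

### D.2 Sea level

Let the chips lie anywhere in the $8\times8\times4\,\mathrm{m^3}$ room of Ref. [1], and hence within 6 m of its center.

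The vertical intensity of showers with more than $N$ particles is about $3.5\times10^{-8}\,\mathrm{m^{-2}s^{-1}sr^{-1}}$ at $N=10^6$. Its integral slope stays below 2 up to several times $10^9$ [26, 27]. We use the lower estimate $3.5\times10^4N^{-2}$, with zenith attenuation $e^{-9.1(\sec\theta-1)}$ [26].

Projection onto a horizontal chip adds a factor $\cos^2\theta$. With $t=\sec\theta-1$, the angular integral is

$$2\pi\int_0^\infty(1+t)^{-4}e^{-9.1t}\,dt\ge\frac{2\pi}{13.1}=0.48.$$

For the density per shower particle we use [13]

$$f_e(d)=0.4\,r_1^{-2}(r_1/d)^{0.75}(1+d/r_1)^{-3.25},\qquad r_1=79\ \mathrm m.$$

Divide the axis positions into rings with outer radii 4, 8, 16 and 32 m. Every chip is then within 10, 14, 22 and 38 m of the axis, respectively. At those distances $f_e$ is 2.05, 1.38, 0.75 and 0.31, in units of $10^{-4}\,\mathrm{m^{-2}}$.

The sum of ring area times $f_e^2$ is $1.07\times10^{-5}\,\mathrm{m^{-2}}$. Multiplying by $3.5\times10^4$ and 0.48 gives $K\gtrsim0.18\,\mathrm{m^{-4}s^{-1}}$.

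For the $12.5\,\mathrm{mm^2}$ chip, Theorem 1 then gives $\Gamma\gtrsim6\times10^{-11}\,\mathrm{s^{-1}}$ for any code in the room. This estimate makes no use of the density within 10 m of the shower axis, and it is still about three times the underground bound.

## References

1. B. Loer et al., *Abatement of ionizing radiation for superconducting quantum devices*, arXiv:2403.01032.
2. A. P. Vepsäläinen et al., Nature 584 (2020) 551.
3. M. McEwen et al., Nature Phys. 18 (2022) 107.
4. F. De Dominicis et al., EPJ Quantum Technol. 13 (2026) 47.
5. Y. Ahmed et al. (QUTEbits), arXiv:2607.16151.
6. H. D. Pinckney et al., arXiv:2603.13460.
7. Q. Xu et al., *Distributed quantum error correction for chip-level catastrophic errors*, Phys. Rev. Lett. 129 (2022) 240502, arXiv:2203.16488.
8. E. Sutcliffe and C. M. Westoby, arXiv:2605.11088.
9. E. Knill, Phys. Rev. A 71 (2005) 042322.
10. C. H. Bennett, D. P. DiVincenzo and J. A. Smolin, Phys. Rev. Lett. 78 (1997) 3217.
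11. M. A. Alhejji et al., arXiv:2607.17319.
12. J. Etxezarreta Martinez et al., arXiv:2108.13701.
13. K. Greisen, Prog. Cosmic Ray Phys. 3 (1956) 1; Ann. Rev. Nucl. Sci. 10 (1960) 63.
14. A. Parvaresh, *Study of extensive air showers at sea level using a flash tube chamber*, doctoral thesis, Durham University (1975).
15. R. J. Reid et al., Proc. Phys. Soc. 78 (1961) 103.
16. Particle Data Group, *Review of Particle Physics*, chapter "Cosmic Rays".
17. J. Matthews, Astropart. Phys. 22 (2005) 387.
18. A. G. Bogdanov et al., Phys. At. Nucl. 73 (2010) 1852.
19. D.-M. Mei and A. Hime, Phys. Rev. D 73 (2006) 053004.
20. R. Laflamme, C. Miquel, J. P. Paz and W. H. Zurek, Phys. Rev. Lett. 77 (1996) 198.
21. H. P. Binney et al., arXiv:2603.16494.
22. D. D. Krasilnikov, J. Phys. Soc. Japan 17, Suppl. A-III (1962) 335.
23. S. Storz et al., Nature 617 (2023) 265.
24. R. Cleve, D. Gottesman and H.-K. Lo, Phys. Rev. Lett. 83 (1999) 648.
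25. ALICE Collaboration, JCAP 01 (2016) 032.
26. G. W. Clark et al., Phys. Rev. 122 (1961) 637.
27. J. Delvaille, F. Kendziorski and K. Greisen, J. Phys. Soc. Japan 17, Suppl. A-III (1962) 76.
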